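\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,mathtools,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\inp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sign}{sgn}
\DeclareMathOperator{\signrank}{signrk}

\begin{document}

\title{A Short Proof of the Rectangle Theorem for Approximate Sign Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bindua, Hatami, Karimi, and Robere showed that an $m\times n$ partial sign matrix of $\epsilon$-approximate sign-rank $d$ has a monochromatic rectangle with $d^{-O_\epsilon(d)}m$ rows and $d^{-O_\epsilon(d^2)}n$ columns. Their proof uses isotropic position, restricted invertibility, and a density increment. We give a short proof that, after a standard application of the minimax theorem, uses only counting: we eliminate the coordinates one at a time by the pigeonhole principle.

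The rectangle we obtain is also larger, with at least $m/4$ rows and $((1-2\epsilon)/(9d))^{2d}\,n$ columns. This determines the approximate sign-rank of large-margin half-spaces up to a logarithmic factor.
\end{abstract}

\section{Introduction}

A matrix $A\in\{\pm1\}^{m\times n}$ has \emph{sign-rank} at most $d$ if its columns can be represented by points of $\RR^d$, and its rows by homogeneous half-spaces, so that the entries record which points lie in which half-spaces~\cite{PS86}. In the language of learning theory, the rows are concepts, and each of them is computed without error by a linear classifier on a common set of $d$ features.

\paragraph{Approximate sign-rank.}
Chornomaz, Moran, and Waknine~\cite{CMW25} proposed a variant in which the classifier may depend on the input distribution and may err with probability $\epsilon$. We state it for \emph{partial} sign matrices, in which $\star$ marks an undefined entry.

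\begin{definition}[Approximate sign-rank~\cite{CMW25}]\label{def:asr}
Let $A\in\{\pm1,\star\}^{m\times n}$. We write $\signrank_\epsilon(A)$ for the least $d\ge1$ admitting points $v_1,\ldots,v_n\in\RR^d$ with the following property. Given any row $i$ and any distribution $\mu$ on $\{j : A_{i,j}\ne\star\}$, some $u\in\RR^d$ has
\[
\Pr_{j\sim\mu}\bigl[\sign\inp{u}{v_j}\ne A_{i,j}\bigr]\le\epsilon .
\]
\end{definition}

A rectangle $R\times S\subseteq[m]\times[n]$ is \emph{monochromatic} if $A_{R\times S}$ does not contain both a $+1$ and a $-1$. Small sign-rank forces large monochromatic rectangles~\cite{APPRS05,FPS16}. The main theorem of Bindua, Hatami, Karimi, and Robere~\cite[Theorem~1.3]{BHKR26} says that small approximate sign-rank does too: if $\signrank_\epsilon(A)\le d$ with $\epsilon<1/2$, then there is a monochromatic rectangle with
\begin{equation}\label{eq:old}
|R|\ge d^{-C_\epsilon d}\,m
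\qquad\text{and}\qquad
|S|\ge d^{-C_\epsilon d^2}\,n,
\end{equation}
where $C_\epsilon$ is logarithmic in $1/(1-2\epsilon)$.\footnote{As usual, this is to be read with $d\ge2$ and with $C_\epsilon$ bounded away from zero. The $1\times2$ matrix $(+1,-1)$ shows that both conventions are needed.}

\subsection{Our Results}

We give an elementary proof of this theorem, in the following stronger form.

\begin{theorem}[Large monochromatic rectangles]\label{thm:rect}
Let $\epsilon\in[0,1/2)$, and suppose that $A\in\{\pm1,\star\}^{m\times n}$ has $\signrank_\epsilon(A)\le d$. Then $A$ has a monochromatic rectangle $R\times S$ with
\[
|R|\ge\frac m4
\qquad\text{and}\qquad
|S|\ge\left(\frac{1-2\epsilon}{9d}\right)^{2d}n .
\]
\end{theorem}

For $d\ge2$ and $C_\epsilon=2\log_2\frac{18}{1-2\epsilon}$, both densities are at least $d^{-C_\epsilon d}$. Thus Theorem~\ref{thm:rect} contains \eqref{eq:old}, including its dependence on $\epsilon$.

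\paragraph{Large-margin half-spaces.}
For $\gamma\in(0,1)$, let $\cQ^d_\gamma$ be the matrix indexed by $x,y\in\{\pm1\}^d$ whose entry is $\sign\inp xy$ when $|\inp xy|>\gamma d$, and $\star$ otherwise. Its approximate sign-rank is at most $d$, and was shown to be $\Omega_{\epsilon,\gamma}(\sqrt{d/\log d})$ in~\cite[Theorem~1.4]{BHKR26}. The larger rectangle closes this gap up to a logarithm.

\begin{corollary}\label{cor:margin}
If $\epsilon\in[0,1/2)$ and $\gamma\in(0,1)$, then $\signrank_\epsilon(\cQ_\gamma^d)=\Omega_{\epsilon,\gamma}(d/\log d)$.
\end{corollary}

\subsection{Technical Overview}

\paragraph{The earlier proof.}
By the minimax theorem, every row has a random hyperplane that predicts each of its entries with probability at least $1-\epsilon$. If the row takes both signs on a set $S$ of columns, this hyperplane splits $S$ with probability at least $1-2\epsilon$. Both observations are from~\cite[Proposition~2.1 and Lemma~4.2]{BHKR26}, and we use them too.

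The proof in~\cite{BHKR26} then constructs $d$ large sets of columns that no homogeneous hyperplane splits simultaneously. This takes the Forster--Barthe theorem, a volume estimate, the restricted invertibility principle, and bounds on singular values. Passing to one of the sets gains a factor of only $d/(d-1)$ in the splitting probability, so the construction is repeated $O_\epsilon(d)$ times.

\paragraph{Eliminating a coordinate.}
We instead pool the hyperplanes of all rows and find one large set $S$ that few of them split. Each point has $k$ nearest hyperplanes below it and $k$ nearest above it. By pigeonhole, many points share one of each, which we call a \emph{floor} and a \emph{ceiling}. For these points we can discard the last coordinate: in each affine inequality, substitute the floor or the ceiling for it, whichever makes the inequality harder to satisfy. Each point loses fewer than $2k$ of the inequalities it satisfied. After $d$ steps no variables remain, so each surviving inequality holds at all remaining points.

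\subsection{Related works and open questions}

\paragraph{Cuttings and containers.}
Fox, Pach, and Suk~\cite{FPS16} obtain rectangles for exact sign-rank from a heavily populated cell in a cutting~\cite{Cha93}, and our set $S$ plays the role of that cell. Our geometric statement, Lemma~\ref{lem:geo}, is not new in substance. Apart from constants, it follows by duality and pigeonhole from the container lemma for half-spaces of Braverman, Kol, Moran, and Saxena~\cite[Theorem~2.6]{BKMS19}, which is proved using $\epsilon$-nets and a dual Carath\'eodory theorem.

Floors and ceilings come from the vertical decomposition of arrangements~\cite{CEGS91}; see Ezra, Har-Peled, Kaplan, and Sharir~\cite{EHKS17} for the dependence on $d$. The substitution is a step of Fourier--Motzkin elimination~\cite{Sch86} with only two pivots. Our contribution is the direct induction, which needs no decomposition of space, random sampling, or general position, together with its application to approximate sign-rank. We assume none of the results in this paragraph. We bypass the hyperplane avoidance theorem of~\cite{BHKR26} and do not reprove it.

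\paragraph{The remaining logarithm.}
For exact sign-rank, both sides of the rectangle can have density $2^{-O(d)}$~\cite{APPRS05}. This does not transfer directly, since Bun and Juvekar~\cite{BJ26} showed that sign-rank can be exponential in approximate sign-rank. A positive answer to the next question would make Corollary~\ref{cor:margin} linear in $d$.

\begin{problem}
Does $\signrank_\epsilon(A)\le d$ with $\epsilon<1/2$ guarantee a monochromatic rectangle with $|R|\,|S|\ge2^{-O_\epsilon(d)}mn$?
\end{problem}

\paragraph{Organization.}
Section~\ref{sec:dual} carries out the minimax step, and Section~\ref{sec:geo} proves the geometric lemma. Section~\ref{sec:rect} derives Theorem~\ref{thm:rect} and then Corollary~\ref{cor:margin}.

\section{A dual formulation}\label{sec:dual}

We need the dual description of~\cite{BHKR26}, with lists in place of distributions.

\begin{lemma}\label{lem:dual}
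If $\signrank_\epsilon(A)\le d$, then there are points $v_1,\ldots,v_n\in\RR^d$, an integer $q\ge1$, and affine functions $f_{i,s}\colon\RR^d\to\RR$ for $i\in[m]$ and $s\in[q]$, none vanishing at any $v_j$, such that
\[
\bigl|\{s\in[q] : \sign f_{i,s}(v_j)\ne A_{i,j}\}\bigr|\le\epsilon q
\qquad\text{whenever } A_{i,j}\ne\star .
\]
\end{lemma}

\begin{proof}
Take the points from Definition~\ref{def:asr}. Fix a row $i$, which we may assume has a defined entry. Consider the finite zero-sum game in which one player picks a pattern $(\sign\inp{u}{v_j})_{j\in[n]}$, the other picks a column $j$ with $A_{i,j}\ne\star$, and the first pays $1$ if the pattern is wrong at $j$ and $0$ otherwise. By the minimax theorem, the first player has a mixed strategy that pays at most $\epsilon$ against every column. As the payoffs are integers, an optimal strategy can be chosen rational. Clearing denominators for all rows at once gives vectors $u_{i,1},\ldots,u_{i,q}$, of which at most $\epsilon q$ are wrong on any given defined entry of row $i$.

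Put $f_{i,s}(v)=\inp{u_{i,s}}{v}+\theta$, where $\theta\ne0$ is small enough to preserve the signs of all nonzero values $\inp{u_{i,s}}{v_j}$. (If one's convention is that $\sign 0$ is $+1$ or $-1$, give $\theta$ that sign.) This removes all zeros and creates no new errors.
\end{proof}

\section{The elimination lemma}\label{sec:geo}

The next lemma says that if every point satisfies many inequalities from a list, then many points satisfy almost that many in common. Points and functions may be repeated, and are counted with multiplicity.

\begin{lemma}[Elimination]\label{lem:geo}
Let $f_1,\ldots,f_N$ be affine functions on $\RR^d$, and let $k\ge1$ be an integer. Suppose that at each of the points $v_1,\ldots,v_n\in\RR^d$, at least $a$ of the functions are nonnegative. Then there is a set $S\subseteq[n]$ with
\[
|S|\ge\left(\frac{k}{N+k}\right)^{2d}n
\]
such that at least $a-2d(k-1)$ of the functions are nonnegative on all of $\{v_j : j\in S\}$.
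\end{lemma}

\begin{proof}
We use induction on $d$. If $d=0$, the functions are constants and we take $S=[n]$. For $d\ge1$, write points as $(x,t)\in\RR^{d-1}\times\RR$, with $v_j=(x_j,t_j)$, and regard $t$ as height.

\medskip\noindent\textbf{Choosing a floor and a ceiling.}
List the hyperplanes $\{f_\ell=0\}$ for those $f_\ell$ that depend on $t$. Add $k$ horizontal hyperplanes strictly below all the points, and $k$ strictly above them. Every listed hyperplane meets the vertical line through $v_j$ exactly once. Along this line, call the $k$ nearest hyperplanes at or below $v_j$ its \emph{floors}, and the $k$ nearest at or above $v_j$ its \emph{ceilings}, breaking ties arbitrarily.

Each $v_j$ has $k^2$ floor--ceiling pairs, and at most $(N+k)^2$ such pairs occur in total. Hence one pair, say $t=g(x)$ and $t=h(x)$ with $g,h$ affine, belongs to $v_j$ for all $j$ in a set $J$ of size
\[
|J|\ge\left(\frac{k}{N+k}\right)^2n .
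\]

\noindent\textbf{Eliminating the height.}
Define affine functions on $\RR^{d-1}$ by
\[
f'_\ell(x)\coloneqq
\begin{cases}
f_\ell(x,g(x)) & \text{if $f_\ell$ is nondecreasing in $t$},\\
f_\ell(x,h(x)) & \text{otherwise.}
\end{cases}
\]
Fix $j\in J$. Since $g(x_j)\le t_j\le h(x_j)$, we have
\begin{equation}\label{eq:below}
f'_\ell(x_j)\le f_\ell(v_j)\qquad\text{for every }\ell .
\end{equation}
If $f'_\ell(x_j)<0\le f_\ell(v_j)$, then $f_\ell$ depends on $t$, and it vanishes on the vertical line through $v_j$ at a height in $(g(x_j),t_j]$ or in $[t_j,h(x_j))$. As $g$ is a floor of $v_j$ and $h$ is a ceiling, each of these intervals is met by at most $k-1$ listed hyperplanes. So at least $a-2(k-1)$ of the $f'_\ell$ are nonnegative at $x_j$.

Apply the induction hypothesis to the functions $f'_\ell$ and the points $(x_j)_{j\in J}$. It gives $S\subseteq J$ with $|S|\ge(k/(N+k))^{2d-2}|J|$ such that at least $a-2d(k-1)$ of the $f'_\ell$ are nonnegative on $\{x_j:j\in S\}$. By \eqref{eq:below}, the corresponding $f_\ell$ are nonnegative on $\{v_j:j\in S\}$.
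\end{proof}

\section{Proof of the rectangle theorem}\label{sec:rect}

\begin{proof}[Proof of Theorem~\ref{thm:rect}]
Let $\delta\coloneqq1-2\epsilon$, and take $v_j$ and $f_{i,s}$ from Lemma~\ref{lem:dual}. At each $v_j$, exactly half of the $N=2mq$ functions $\pm f_{i,s}$ are nonnegative. Apply Lemma~\ref{lem:geo} to them with $a=mq$ and $k=\lceil\delta mq/(4d)\rceil$. Since
\[
\frac{k}{N+k}\ge\frac{\delta}{8d+\delta}\ge\frac{\delta}{9d}
\qquad\text{and}\qquad
2d(k-1)<\frac{\delta mq}{2},
\]
we obtain $S$ with $|S|\ge(\delta/(9d))^{2d}n$ such that more than $mq-\delta mq/2$ of the functions $\pm f_{i,s}$ are nonnegative on $\{v_j:j\in S\}$. No function vanishes at these points, so $f_{i,s}$ and $-f_{i,s}$ are never both counted. Thus fewer than $\delta mq/2$ of the $mq$ functions $f_{i,s}$ change sign on $\{v_j:j\in S\}$.

If row $i$ has both a $+1$ and a $-1$ in the columns $S$, then at least $q-2\epsilon q=\delta q$ of $f_{i,1},\ldots,f_{i,q}$ are correct on both entries, and hence change sign. There are therefore fewer than $m/2$ such rows. Each of the other rows omits $+1$ or omits $-1$ on $S$, so at least $m/4$ rows omit the same sign. Let $R$ consist of these rows.
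\end{proof}

\paragraph{Application to large-margin half-spaces.}
We use the bounded differences inequality~\cite{McD89}: if $F\colon\{\pm1\}^d\to\RR$ is $1$-Lipschitz in the Hamming metric and has mean $M$ under the uniform distribution, then for $\lambda\ge0$ each of the events $F\ge M+\lambda$ and $F\le M-\lambda$ has probability at most $e^{-2\lambda^2/d}$.

\begin{proof}[Proof of Corollary~\ref{cor:margin}]
Let $r\coloneqq\signrank_\epsilon(\cQ^d_\gamma)\le d$, and let $R\times S$ be the rectangle from Theorem~\ref{thm:rect}. Replacing $R$ by $-R$ if necessary, we have $\inp xy\le\gamma d$ on $R\times S$. Hence the Hamming distance $F$ to the set $R$ is zero on $R$ and at least $\tau\coloneqq(1-\gamma)d/2$ on $S$. If $M$ is the mean of $F$, then
\[
\frac14\left(\frac{1-2\epsilon}{9r}\right)^{2r}
\le\frac{|R|\,|S|}{4^d}
\le e^{-2M^2/d}\,e^{-2\max(\tau-M,0)^2/d}
\le e^{-\tau^2/d}.
\]
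Taking logarithms and using $1\le r\le d$ gives $3r\ln\frac{9d}{1-2\epsilon}\ge(1-\gamma)^2d/4$, as required.
\end{proof}

\end{document}
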